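\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\St}{\mathcal{R}_k}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sk}[1]{s^{(k)}_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Des}{Des}

\title[Quantum Schubert polynomials and TASEP]{Quantum Schubert polynomials and the $k$-Plancherel TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum Schubert polynomials, TASEP, $k$-Schur functions, limit shapes}

\begin{document}

\begin{abstract}
Grow a $(k+1)$-core at random, so that at every step it follows the $k$-Plancherel measure. Linusson and \"Ozdemir showed that this growth is driven by a TASEP with $k+1$ distinct particles on a ring, and they made conjectures about its steady state and about the limit shape of the core. In this paper we write every steady state probability as an explicit constant times a product of two quantum Schubert polynomials, evaluated at one integer point. We use this formula to prove their conjecture that $\prod_{j=1}^k\binom{2j}{j}$ is a common denominator, and to find the least likely states. We also prove their limit shape conjecture, together with a central limit theorem. The last two results extend to the affine Grassmannian of every simple group.
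\end{abstract}

\maketitle

\section{Introduction}

The steady states of exclusion processes on a ring can often be described by objects from algebraic combinatorics. For the multispecies \emph{totally asymmetric simple exclusion process} (TASEP) these are multiline queues \cite{FM}, and with inhomogeneous rates one meets Schubert polynomials \cite{LW,C,KW}. The TASEP also governs the uniform growth of core partitions, whose limit shape was found by Lam \cite{L15} and Ayyer--Linusson \cite{AL}. Lam pointed out that cores carry a second natural measure, an analogue of the Plancherel measure. This measure, studied recently by Linusson and \"Ozdemir \cite{LO}, is our subject.

Fix $k\ge1$ and put $n=k+1$. Partitions with parts at most $k$ are in bijection with $n$-cores, and they index the $k$-Schur functions $\sk\lambda$, a basis of $\Lambda_k=\Z[h_1,\dots,h_k]$. Let $\varphi$ be the ring homomorphism $h_r\mapsto1/r!$, and write $\varphi_\lambda=\varphi(\sk\lambda)$.

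\begin{Def}
The \emph{$k$-Plancherel growth process} $\lambda^{(0)},\lambda^{(1)},\dots$ starts at $\emptyset$. It moves from $\lambda$ to $\mu$ with probability $\varphi_\mu/\varphi_\lambda$ whenever $\sk\mu$ occurs in the Pieri expansion of $h_1\sk\lambda$.

Let $R_j$ be the rectangle $(j^{\,n-j})$, and let $\St$ be the set of the $k!$ partitions in which each $j\le k$ has multiplicity $l_j\le k-j$. Write $\lambda^{(N)}$ as the union of some $\bar\lambda^{(N)}\in\St$ and $m_j$ copies of each $R_j$. Then $\bar\lambda^{(N)}$ is a Markov chain, the \emph{$k$-Plancherel TASEP}. We denote its stationary distribution by $\pi$.
\end{Def}

\begin{Def}\label{def:ring}
We identify $\St$ with the arrangements of $1,\dots,n$ on a ring, up to rotation: $l_j$ is the number of letters greater than $j+1$ that we meet when reading rightwards from $j$ to $j+1$. The \emph{complement} $\lambda^c$ is the reversed ring, so its multiplicities are $k-j-l_j$. For $w\in S_n$, let $[w]$ be the ring $w^{-1}(1),\dots,w^{-1}(n)$. Note that $[w_0w]=[w]^c$, where $w_0$ is the longest permutation.
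\end{Def}

Set $M_k=\prod_{j=1}^k\binom{2j}{j}$ and $G_k=\prod_{j=1}^kj!$. Linusson and \"Ozdemir made the following conjectures.
\begin{itemize}
\item[(A)] The core of $\lambda^{(N)}$ has the same limit shape as in the uniform growth of \cite{L15,AL}.
\item[(B)] $\pi(\lambda)=\pi(\lambda^c)$ for every state $\lambda$.
\item[(C)] $M_k\,\pi(\lambda)$ is an integer for every state $\lambda$.
\end{itemize}
They also posed a conjecture about the smallest value of $\pi$.

In this paper we prove (A), (B) and (C), and we determine the smallest value and the states that attain it. Our formula for $\pi$ resembles that of Kim and Williams \cite{KW}. They renormalize the steady state of the inhomogeneous TASEP and show that, for evil-avoiding states, it is a product of Schubert polynomials, which in turn are flagged Schur functions. Here a product of two \emph{quantum} Schubert polynomials $\mathfrak S^q_w$ describes every state.

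\begin{Th}\label{thm:main}
Let $a_w$ be the value of $\mathfrak S^q_w$ at $x_j=n+1-2j$ and $q_j=j(n-j)$. For every $w\in S_n$,
\[
\pi([w])=\frac{n\,a_w\,a_{w_0w}}{G_kM_k}.
\]
\end{Th}

Table~\ref{table:1} shows the case $k=4$. The eight least likely states are those that split into the rectangles $(3)$, $(2,2)$, $(1,1,1)$. These are the shapes in the factorization of $\psi_{15432}$ in \cite{KW}.

\begin{table}[h]
\centering
\begin{tabular}{|ccccc|ccccc|}
\hline
$\lambda$&$\lambda^c$&$\varphi_\lambda$&$\varphi_{\lambda^c}$&$280\pi$&
$\lambda$&$\lambda^c$&$\varphi_\lambda$&$\varphi_{\lambda^c}$&$280\pi$\\
\hline
$\emptyset$&322111&1&1/432&8& 211&321&1/8&5/144&15\\
1&32211&1&7/1728&14& 2111&32&1/12&1/24&12\\
11&3221&1/2&1/144&12& 22&3111&1/12&1/36&8\\
111&322&1/6&1/72&8& 221&311&1/24&1/12&12\\
2&32111&1/2&1/144&12& 2211&31&5/144&1/8&15\\
21&3211&1/3&1/72&16& 22111&3&1/72&1/6&8\\
\hline
\end{tabular}
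\medskip
\caption{The steady state for $k=4$. Both states of a pair have the probability shown.}
\label{table:1}
\end{table}

\begin{Rem}
The closest earlier work, besides \cite{LO}, is that of Lecouvey and Tarrago \cite{LT}. They study such chains for a general positive specialization and prove a law of large numbers, with a drift expressed through the stationary distribution. We believe that the unnormalized product form of Proposition~\ref{prop:product}, and hence (B), is implicit in their work, and we claim no novelty for it. The use of Perron--Frobenius theory in this ring goes back to Rietsch \cite{R}. The new results are the normalizing constant in Theorem~\ref{thm:main} and the theorems of Section~\ref{sec:main}.

Linusson and \"Ozdemir also ask for objects, like multiline queues, that are counted by $M_k\pi(\lambda)$. Our proof of (C) is arithmetic and does not answer that question.
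\end{Rem}

\section{Background on $k$-Schur functions and quantum Schubert polynomials}

Put $\Delta_j=s_{R_j}$ for $1\le j\le k$, and $\Delta_0=\Delta_n=1$.

\begin{Th}[\cite{LM,LLMS,L08}]\label{thm:kschur}
The $k$-Schur functions have the following properties.
\begin{enumerate}
\item $\sk\lambda$ is $h_\lambda$ plus a combination of $h_\mu$ with $\mu$ strictly dominating $\lambda$. It equals $s_\lambda$ if all hook lengths of $\lambda$ are at most $k$.
\item $\Delta_j\,\sk\lambda=\sk{\lambda\cup R_j}$.
\item $\varphi_\lambda>0$, and products of $k$-Schur functions are nonnegative combinations of $k$-Schur functions.
\end{enumerate}
\end{Th}

Hence $A=\Z[\Delta_1,\dots,\Delta_k]$ is a polynomial ring, and $\{\sk\lambda:\lambda\in\St\}$ is a basis of $\Lambda_k$ over $A$. Write
\[
h_1\sk\lambda=\sum_{\mu\in\St}T_{\lambda\mu}\sk\mu,\qquad T_{\lambda\mu}\in A.
\]
The chain moves from $\lambda$ to $\mu$ with probability $\varphi(T_{\lambda\mu})\varphi_\mu/\varphi_\lambda$.

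By \cite[Section 3.4]{LO}, a step replaces two adjacent letters $ji$ with $j>i$ by $ij$, and this adds a box to column $i$. It completes a rectangle, namely $R_i$, exactly when $j=i+1$. So the swap contributes $\Delta_i$ to $T_{\lambda\mu}$ if $j=i+1$, and $1$ otherwise. The moves are those of the multispecies TASEP, so the chain is irreducible.

The quantum cohomology ring $QH$ of the flag variety $Fl_n$ is a graded ring, free over $\Z[q_1,\dots,q_k]$, and its reduction mod $q$ is $H^*(Fl_n)$. Its Schubert basis $\sigma_w$ is represented by the polynomials $\mathfrak S^q_w$ \cite{FGP}. The structure constants are nonnegative, and $\sigma_w\sigma_{w_0w}\equiv\sigma_{w_0}$ mod $q$. The class $E^j_i=\sigma_{s_{j-i+1}\cdots s_j}$ reduces to $e_i(x_1,\dots,x_j)$. We have $E^j_1=x_1+\dots+x_j$ and $\sigma_{w_0}=E^1_1E^2_2\cdots E^k_k$. The \emph{quantum Monk rule} \cite{FGP} is
\begin{equation}\label{eq:monk}
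E^j_1\,\sigma_w=\sum\sigma_{wt_{ab}}+\sum q_aq_{a+1}\cdots q_{b-1}\,\sigma_{wt_{ab}}.
\end{equation}
Both sums run over transpositions with $a\le j<b$. In the first $\ell(wt_{ab})=\ell(w)+1$, and in the second $\ell(wt_{ab})=\ell(w)+1-2(b-a)$.

We state Peterson's isomorphism in the explicit form due to Lam and Shimozono, translated into the notation of Definition~\ref{def:ring}.

\begin{Th}[\cite{LS10,LS12}]\label{thm:peterson}
There is a ring isomorphism $\Phi:QH[q^{-1}]\to\Lambda_k[\Delta^{-1}]$ with
\[
\Phi(q_j)=\frac{\Delta_{j-1}\Delta_{j+1}}{\Delta_j^2},\qquad
\Phi(\sigma_w)=\frac{\sk{[w]}}{\prod_{j\in\Des(w)}\Delta_j}.
\]
\end{Th}

In particular $\Phi(E^j_i)=s_{(j^{k-j},\,j-i)}/\Delta_j$. Since $\varphi(s_\lambda)$ is the inverse of the product of the hook lengths of $\lambda$, we get
\begin{equation}\label{eq:values}
\varphi\Phi(q_j)=j(n-j),\qquad \varphi\Phi(E^j_i)=\frac1{i!}\prod_{m=j-i+1}^{j}m(n-m).
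\end{equation}
Taking $i=1$ shows that $\varphi\Phi(x_j)=n+1-2j$. Therefore $a_w=\varphi\Phi(\sigma_w)>0$.

Finally we need a theorem of Tate.

\begin{Th}[{\cite[Appendix]{MR}}]\label{thm:tate}
Let $B=A[X_1,\dots,X_k]/(f_1,\dots,f_k)$, where the $f_i$ form a regular sequence and $B$ is free of finite rank over $A$. Let $J=\det(\partial f_i/\partial X_j)$. Then $\operatorname{Hom}_A(B,A)$ is a free $B$-module of rank one, and it has a generator $\eta$ with $\operatorname{Tr}_{B/A}(b)=\eta(Jb)$ for all $b\in B$.
\end{Th}

\section{Main results}\label{sec:main}

Our first result is a stronger form of (C). For a prime $p$, let $\nu_p$ be the $p$-adic valuation, and write $n=t_ep^e+r_e$ with $0\le r_e<p^e$. Define a positive integer $L_k$ by
\[
\nu_p(L_k)=\Big\lceil\,\sum_{e\ge1}t_e\,r_e\,(p^e-r_e)/p^e\Big\rceil .
\]

\begin{Th}\label{thm:den}
Every $\pi(\lambda)$ is an integer multiple of $nL_k/M_k$.
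\end{Th}

For $k=3,4,5,6$ this gives the common denominators $20$, $280$, $70560$, $310464$.

\begin{Th}\label{thm:min}
For every state,
\[
\pi(\lambda)\ge\frac{n}{M_k}\prod_{j=1}^k\binom kj .
\]
Equality holds for exactly $2^{k-1}$ states, namely those with $l_j\in\{0,k-j\}$ for all $j$.
\end{Th}

To describe the shape, let $K=\binom{n+1}3$, and define $\rho\in\R^n$ by $\rho_a=(n+1-2a)/2$. For $0\le r\le k$ put $Q_r(x)=\prod_{m=x}^{x+r-1}m(n-m)$ and
\[
c_r(a)=\frac1{r!}\sum_{s=0}^r(-1)^s\binom rs\,Q_r(a-s).
\]
This is the \emph{discrete Chebyshev polynomial}. It has degree $r$ and leading coefficient $(-1)^r\binom{2r}r$. We regard $c_r$ as the vector $(c_r(1),\dots,c_r(n))$ and put $\hat c_r=c_r/|c_r|$. Note that $c_1=2\rho$ and $|c_1|^2=2K$. We encode the numbers of rectangles in $\lambda^{(N)}$ by the vector $v\in\R^n$ with coordinate sum $0$ and $v_a-v_{a+1}=m_{n-a}$.

\begin{Th}\label{thm:shape}
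Fix $k$ and let $N\to\infty$.
\begin{enumerate}
\item Almost surely $m_j/N\to1/K$ for every $j$. The boundary of the core of $\lambda^{(N)}$, scaled by $K/N$, converges to the polygonal line with vertices $\big(\binom i2,\binom{n+1-i}2\big)$, $1\le i\le n$.
\item With $\zeta_r$ independent standard Gaussians, we have convergence in law
\[
\sqrt{\frac KN}\Big(v-\frac NK\,\rho\Big)\longrightarrow\sum_{r=2}^k\sqrt{\frac r{4r-2}}\;\zeta_r\,\hat c_r .
\]
\end{enumerate}
\end{Th}

Up to scale, the line in (1) is the limit shape of \cite{L15,AL}, so this proves (A). Part (2) is an analogue of Kerov's central limit theorem \cite{Ke}.

Now let $\mathbf G$ be a simple, simply connected complex group with exponents $1=e_1<e_2\le e_3\le\cdots$. The Schubert varieties $X_x$ in its affine Grassmannian are indexed by the elements $x=wt_{-v}$ of the affine Weyl group that are minimal in their cosets. Here $v$ is a dominant element of the coroot lattice. Let $\xi_x$ be the homology class of $X_x$, and expand the Pontryagin power as $\xi_{s_0}^N=\sum b_x\xi_x$. The \emph{Plancherel measure} is $P_N(x)=b_x\deg(X_x)/N!$. For $\mathbf G=SL_n$ it is the law of $\lambda^{(N)}$, by \cite{L08}.

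Use an invariant inner product to identify the real Cartan subalgebra with its dual. Let $\rho$ be half the sum of the positive roots, and let $K=2|\rho|^2$.

\begin{Th}\label{thm:types}
Under $P_N$, the vector $v/N$ converges in probability to $\rho/K$, and
\[
\sqrt{\frac KN}\Big(v-\frac NK\,\rho\Big)\longrightarrow\sum_{i\ge2}\sqrt{\frac{e_i}{4e_i-2}}\;\zeta_i\,\hat c_i
\]
in law. Here $\hat c_1,\hat c_2,\dots$ is the orthonormal basis defined in Section~\ref{sec:types}.
\end{Th}

By contrast, Lam's walk weighted by Kac labels does not follow $\rho$ in type $D$ \cite{AALP}.

\section{Rectangles and discrete Chebyshev polynomials}\label{sec:rect}

We deform $\varphi$. For $u\in\R^k$, let $f(u)$ be the value of $f\in\Lambda_k$ under the specialization
\[
\sum_r h_rz^r\equiv\exp\Big(z+\sum_{r=1}^ku_rz^r\Big)\pmod{z^n}.
\]
Thus $f(0)=\varphi(f)$ and $h_1(u)=1+u_1$. For small $u$, define $\theta(u)\in\R^n$ by
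\[
\theta_1+\dots+\theta_j=\log\frac{\Delta_{n-j}(u)}{\Delta_{n-j}(0)}\qquad(1\le j\le n).
\]

\begin{Lem}\label{lem:expand}
The vectors $c_0,\dots,c_k$ are orthogonal, and
\begin{align}
\theta(u)&=\sum_{r=1}^ku_rc_r+O(|u|^2),\label{eq:first}\\
\langle\rho,\theta(u)\rangle&=K\log(1+u_1)-\frac12\sum_{r=2}^k\frac r{4r-2}\,|c_r|^2u_r^2+O(|u|^3).\label{eq:second}
\end{align}
\end{Lem}

\begin{proof}
Let $S$ and $F$ be the $n\times n$ matrices whose nonzero entries are $S_{a,a+1}=1$ and $F_{a+1,a}=a(n-a)$. Then $[S,F]=\operatorname{diag}(2\rho)$, so $S$ and $F$ generate a copy of $\mathfrak{sl}_2$ that acts irreducibly on $\R^n$. Under its adjoint action, $\mathfrak{gl}_n=V_0\oplus\dots\oplus V_k$, where $V_r$ is irreducible of dimension $2r+1$ with highest weight vector $S^r$. The $V_r$ are pairwise nonisomorphic, so they are orthogonal for the trace form.

Write $Y^{(m)}$ for the part of a matrix $Y$ on the $m$th diagonal above the main one, where $m$ may be negative. Put $Y_r=e^{-F}S^re^F$. Then
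\begin{equation}\label{eq:Y}
Y_r^{(m)}=\frac{(-\ad F)^{r-m}}{(r-m)!}\,S^r\in V_r .
\end{equation}
The $(a,a)$ entry of $F^sS^rF^{r-s}$ is $Q_r(a-s)$. Hence $Y_r^{(0)}=\operatorname{diag}(c_r)$, and the $c_r$ are orthogonal.

By the Jacobi--Trudi formula, $\Delta_{n-j}(u)$ is the upper right $j\times j$ minor of
\[
\exp\Big(S+\sum u_rS^r\Big)=e^F\,e^U\,\dot w\,e^F,\qquad U=\sum u_rY_r,\quad \dot w=e^{-F}e^Se^{-F}.
\]
The matrix $\dot w$ is antidiagonal, because it is the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2$. Upper right minors do not change under multiplication by lower unitriangular matrices on either side. So $\Delta_{n-j}(u)/\Delta_{n-j}(0)$ is the upper left $j\times j$ minor of $e^U$. Expanding its logarithm gives
\begin{equation}\label{eq:minor}
\theta_1+\dots+\theta_j=\sum_{a\le j}U_{aa}+\frac12\sum_{a\le j<b}U_{ab}U_{ba}+O(|u|^3).
\end{equation}
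This proves \eqref{eq:first}.

Now sum \eqref{eq:minor} over $j$. The left side becomes $\langle\rho,\theta\rangle$, and the linear term becomes $\langle\rho,\sum u_rc_r\rangle=Ku_1$. By orthogonality of the $V_r$, the quadratic term becomes
\[
\frac12\sum_{m\ge1}m\tr\big(U^{(m)}U^{(-m)}\big)=\frac12\sum_ru_r^2\sum_{m\ge1}m\tr\big(Y_r^{(m)}Y_r^{(-m)}\big).
\]
By \eqref{eq:Y} and the invariance of the trace form,
\[
\tr\big(Y_r^{(m)}Y_r^{(-m)}\big)=(-1)^m\binom{2r}{r-m}\binom{2r}{r}^{-1}|c_r|^2 .
\]
The coefficient of $z^r$ in $(1-z)^{2r}\cdot z/(1-z)^2$ gives
\[
\sum_{m\ge1}(-1)^mm\binom{2r}{r-m}=-\binom{2r-2}{r-1}=-\frac r{4r-2}\binom{2r}r .
\]
The terms with $r=1$ add up to $Ku_1-Ku_1^2/2$, and \eqref{eq:second} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Write $h_1^N=\sum b_\lambda\sk\lambda$, so that $\lambda^{(N)}=\lambda$ with probability $b_\lambda\varphi_\lambda$. Evaluate this identity at $u$, and factor out the rectangles using Theorem~\ref{thm:kschur}(2). With $\bar\lambda=\bar\lambda^{(N)}$, we obtain
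\[
\mathbb E\Big[e^{\langle v,\theta(u)\rangle}\,\frac{\sk{\bar\lambda}(u)}{\sk{\bar\lambda}(0)}\Big]=(1+u_1)^N .
\]
The fraction is $1+O(|u|)$ uniformly in $N$, since $\St$ is finite. By \eqref{eq:first}, the map $u\mapsto\theta$ is an analytic isomorphism near $0$ onto a neighbourhood of $0$ in the hyperplane $\sum\theta_a=0$. Put $\psi(\theta)=\log(1+u_1)$. Then
\begin{equation}\label{eq:mgf}
\mathbb E\,e^{\langle v,\theta\rangle}=e^{N\psi(\theta)}\big(1+O(|\theta|)\big),
\end{equation}
and Lemma~\ref{lem:expand} gives
\[
\psi(\theta)=\frac{\langle\rho,\theta\rangle}K+\frac1{2K}\sum_{r=2}^k\frac r{4r-2}\langle\hat c_r,\theta\rangle^2+O(|\theta|^3).
\]
Take $\theta=y\sqrt{K/N}$ in \eqref{eq:mgf}. The moment generating functions converge, which proves (2).

Take instead $\theta$ small and fixed. Chernoff's bound shows that $|v/N-\rho/K|>\varepsilon$ has exponentially small probability. By the Borel--Cantelli lemma, $v/N\to\rho/K$ almost surely, that is, $m_j/N\to1/K$.

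It remains to pass to the core $\kappa$ of $\lambda=\lambda^{(N)}$. Recall that $\lambda_i$ is the number of hook lengths less than $n$ in row $i$ of $\kappa$. The set $\{\kappa_i-i\}$ is closed under subtracting $n$, and it misses exactly $\lambda_i$ of the integers between $\kappa_i-i-n$ and $\kappa_i-i$. Hence $\kappa_i=\lambda_i+\kappa_{i+n-\lambda_i}$.

Along the $(n-j)m_j+O(1)$ rows with $\lambda_i=j$, the core therefore loses $j$ columns every $n-j$ rows. So its boundary stays within $O(1)$ of the polygonal line with successive edges $m_j\,(j,\,j-n)$, for $j=1,\dots,k$. This proves (1).
\end{proof}

\section{The steady state and products of Schur functions}

\begin{Prop}\label{prop:product}
We have $\pi(\lambda)=\varphi_\lambda\varphi_{\lambda^c}/Z$, where $Z=\sum_{\mu\in\St}\varphi_\mu\varphi_{\mu^c}$.
\end{Prop}

\begin{proof}
Reversing the ring turns a swap from $\lambda$ to $\mu$ into a swap of the same two letters from $\mu^c$ to $\lambda^c$. Hence $T_{\lambda\mu}=T_{\mu^c\lambda^c}$, and
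\begin{equation}\label{eq:left}
\sum_\lambda\varphi_{\lambda^c}\,\varphi(T_{\lambda\mu})=\varphi\big(h_1\sk{\mu^c}\big)=\varphi_{\mu^c}.
\end{equation}
Multiplying by $\varphi_\mu$ gives the balance equation at $\mu$.
\end{proof}

\begin{Prop}\label{prop:Z}
We have $Z=\dfrac{G_kM_k}{n}\displaystyle\prod_{j=1}^k\varphi(\Delta_j)$.
\end{Prop}

\begin{proof}
Let $J=\det(\partial\Delta_j/\partial h_r)$. We compute $|\varphi(J)|$, and then show that it equals $Z$.

The change of variables from $h$ to $u$ is unitriangular. By \eqref{eq:first} and row operations,
\[
|\varphi(J)|=\prod_j\varphi(\Delta_j)\cdot\big|\det(c_r(a))_{1\le a,r\le k}\big| .
\]
Consider the larger matrix $(c_r(a))$ with $1\le a\le n$ and $0\le r\le k$. By Vandermonde's formula and the leading coefficients of the $c_r$, its determinant is $\pm G_kM_k$. Adding all other rows to the last one turns that row into $(n,0,\dots,0)$. So the $k\times k$ determinant is $\pm G_kM_k/n$.

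Next apply Theorem~\ref{thm:tate} to $B=\Lambda_k$, presented over $A$ by the regular sequence $\Delta_j(X)-\Delta_j$. The element $J\ne0$ is homogeneous of degree $\binom{n+1}3-\binom n2=\binom n3$. The trace has degree $0$ and $B$ is a domain, so $\eta$ is homogeneous of degree $-\binom n3$.

The state $\emptyset^c$ has size $\binom n3$, and all other states are smaller. So $\eta$ is an integer multiple of the functional that extracts the coefficient of $\sk{\emptyset^c}$. Since $\eta$ is a generator, this integer is $\pm1$.

Now specialize $A\to\R$ by $\varphi$. In $B\otimes_A\R$, consider
\[
\epsilon=\frac1Z\sum_{\lambda\in\St}\varphi_{\lambda^c}\,\sk\lambda .
\]
Then $\varphi(\epsilon)=1$, and $h_1\epsilon=\epsilon$ by \eqref{eq:left}. By the Perron--Frobenius theorem, the vectors fixed by $h_1$ form a line. Thus each product $b\epsilon$ is a multiple of $\epsilon$, and applying $\varphi$ shows that $b\epsilon=\varphi(b)\epsilon$. In particular, multiplication by $\epsilon$ has trace $1$. Therefore
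\[
1=\eta(J\epsilon)=\varphi(J)\,\eta(\epsilon)=\pm\varphi(J)/Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The descent sets of $w$ and $w_0w$ are complementary. So Theorem~\ref{thm:peterson} gives $\varphi_{[w]}\varphi_{[w]^c}=a_wa_{w_0w}\prod_j\varphi(\Delta_j)$. Now apply Propositions~\ref{prop:product} and~\ref{prop:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The product $\sigma_w\sigma_{w_0w}$ is $\sigma_{w_0}$ plus a nonnegative combination of classes $q^d\sigma_u$, and $\varphi\Phi$ is positive on each of these. Hence, by \eqref{eq:values},
\[
a_wa_{w_0w}\ge a_{w_0}=\prod_{j=1}^k\varphi\Phi(E^j_j)=G_k\prod_{j=1}^k\binom kj .
\]
This is the claimed inequality. Equality holds if and only if $\sigma_w\sigma_{w_0w}=\sigma_{w_0}$. For $\lambda=[w]$, this condition says that
\begin{equation}\label{eq:split}
\sk\lambda\,\sk{\lambda^c}=\prod_{j=1}^{k-1}s_{(j^{k-j})}.
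\end{equation}

Order the monomials $h_\mu$ lexicographically by $\mu$. This order is multiplicative, and the smallest monomial of $\sk\mu$ is $h_\mu$.

We claim that $s_{(a^b)}$ is irreducible in $\mathbb Q[h_1,h_2,\dots]$. By the Jacobi--Trudi formula it has degree one in $h_{a+b-1}$, with coefficient $\pm s_{((a-1)^{b-1})}$. If $a=1$ or $b=1$, this coefficient is $\pm1$ and we are done. Otherwise it is irreducible by induction, so a proper factorization would force it to divide $s_{(a^b)}$. That is impossible, because $h_{a-1}^{b-1}$ does not divide $h_a^b$.

By unique factorization, \eqref{eq:split} implies that $\sk\lambda$ is proportional to $P_I=\prod_{j\in I}s_{(j^{k-j})}$ for some $I\subseteq\{1,\dots,k-1\}$. Comparing smallest monomials gives $\lambda=\bigcup_{j\in I}(j^{k-j})$.

Conversely, let $\lambda$ have this form. By Theorem~\ref{thm:kschur}, $P_I-\sk\lambda$ is a nonnegative combination of $k$-Schur functions, so $\varphi_\lambda\le\varphi(P_I)$. The same holds for $\lambda^c$ and the complement of $I$. So $\varphi_\lambda\varphi_{\lambda^c}$ is at most the value of the right side of \eqref{eq:split}, and equality holds in the theorem.
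\end{proof}

\section{Denominators and the quantum Monk rule}

By Theorem~\ref{thm:main}, we must show that $G_kL_k$ divides $a_wa_{w_0w}$. We bound the valuation of each factor by a weighted count of inversions. The tool is a filtration of $QH$. It combines, for a chain of parabolic subgroups, filtrations of the kind introduced by Leung and Li \cite{LL}. We prove what we need about it.

\begin{Def}
Fix a prime $p$. For $e\ge0$, let $C_e$ be the set of $j\in\{1,\dots,k\}$ such that $p^e$ divides $j$ or $n-j$. Cutting after each $j\in C_e$ divides $\{1,\dots,n\}$ into intervals, the \emph{$e$-blocks}.

Let $\ell_e(w)$ be the number of pairs $a<b$ in different $e$-blocks with $w(a)>w(b)$. Let $\ell_e(q_j)$ be the total size of the two $e$-blocks adjacent to the cut $j$ if $j\in C_e$, and $0$ otherwise. Put
\[
\ell_e(q^d\sigma_w)=\ell_e(w)+\sum_jd_j\,\ell_e(q_j),\qquad
\beta=\sum_{e\ge1}\frac{\ell_e}{p^e},\qquad
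\omega_j=\sum_{e\ge1,\ j\in C_e}\frac1{p^e}.
\]
\end{Def}

\begin{Lem}\label{lem:gens}
We have $\nu_p(\varphi\Phi(q_j))=\beta(q_j)$ and $\nu_p(\varphi\Phi(E^j_i))\ge i\omega_j$.
\end{Lem}

\begin{proof}
If $p^e$ divides $n$, then all $e$-blocks have size $p^e$. Otherwise the sizes alternate between $r_e$ and $p^e-r_e$. In both cases $\ell_e(q_j)/p^e$ counts how many of $j$ and $n-j$ are divisible by $p^e$. Summing over $e$ gives $\nu_p(j(n-j))$.

The numerator of $\varphi\Phi(E^j_i)$ in \eqref{eq:values} consists of two runs of $i$ consecutive integers, one ending at $j$ and one starting at $n-j$. Each run contains at least $\lfloor i/p^e\rfloor$ multiples of $p^e$, which is the number contained in $1,\dots,i$. If $j\in C_e$, then one run contains $\lceil i/p^e\rceil$ of them. Now sum over $e$.
\end{proof}

\begin{Lem}\label{lem:filter}
Every class $q^d\sigma_u$ that occurs in $E^j_i\sigma_w$ has $\beta(q^d\sigma_u)\ge\beta(w)+i\omega_j$.
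\end{Lem}

\begin{proof}
The class $E^j_i$ occurs in $(E^j_1)^i$, and all structure constants are nonnegative. So every term of $E^j_i\sigma_w$ occurs in $(E^j_1)^i\sigma_w$, and it suffices to treat $i=1$.

Consider the term of \eqref{eq:monk} indexed by $t_{ab}$, and fix $e$. If $a$ and $b$ lie in the same $e$-block, then $\ell_e$ is unchanged. Suppose they lie in different blocks, as they must if $j\in C_e$. We show that $\ell_e$ increases by at least $1$. Write the two blocks as $[a-a',a+a'']$ and $[b-b',b+b'']$, and let $g$ be the number of positions strictly between the blocks.

For a term of the first sum, $w(a)<w(b)$, and no position between $a$ and $b$ has a value between $w(a)$ and $w(b)$. So the swap creates no inversion inside a block. The length increases by $1$, and hence $\ell_e$ increases by at least $1$.

For a term of the second sum, $w(a)>w(c)>w(b)$ whenever $a<c<b$. Inside the blocks, the swap destroys $a''+b'$ inversions and creates at most $a'+b''$. The length changes by $1-2(a''+g+b'+1)$. The factor $q_a\cdots q_{b-1}$ contributes $(a'+a''+1)+(b'+b''+1)+2g$. So the change in $\ell_e$ is at least
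\[
1-2(a''+g+b'+1)+(a''+b'-a'-b'')+(a'+a''+b'+b''+2+2g)=1.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:val}
For every $w\in S_n$, we have $\nu_p(a_w)\ge\beta(w)$.
\end{Prop}

\begin{proof}
Let $W_e\subseteq S_n$ be the subgroup that preserves each $e$-block. These groups increase from the trivial group $W_0$ to $S_n$. So $w$ factors uniquely as $w=\cdots y_2y_1y_0$, where $y_e\in W_{e+1}$ is increasing on each $e$-block. Moreover $\ell_e(w)=\sum_{f\ge e}\ell(y_f)$.

The descents of $y_e$ lie in $C_e$. So the Schubert polynomial $\mathfrak S_{y_e}$ is an integer polynomial in the $e_i(x_1,\dots,x_j)$ with $j\in C_e$, homogeneous of degree $\ell(y_e)$ in $x$. Replace each $e_i(x_1,\dots,x_j)$ by $E^j_i$, and multiply the results over all $e$. Call the product $\Pi_w\in QH$.

For $j\in C_e$ we have $\omega_j\ge p^{-1}+\dots+p^{-e}$. So every monomial $\prod E^j_i$ in $\Pi_w$ satisfies
\[
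\sum i\omega_j\ge\sum_e\ell(y_e)(p^{-1}+\dots+p^{-e})=\beta(w).
\]
Let $\mathcal F^{b}$ be the $\Z$-span of the classes $q^d\sigma_u$ with $\beta(q^d\sigma_u)\ge b$. Lemmas~\ref{lem:gens} and~\ref{lem:filter} give, for $b=\beta(q^d\sigma_u)$,
\begin{equation}\label{eq:Pi}
\nu_p\big(\varphi\Phi(q^d\Pi_u)\big)\ge b\qquad\text{and}\qquad q^d\Pi_u\in\mathcal F^{b}.
\end{equation}

Apply the Leray--Hirsch theorem to the tower of partial flag varieties defined by the $W_e$. It shows that the products $\prod_e\mathfrak S_{y_e}$ form a $\Z$-basis of $H^*(Fl_n)$. Since $QH$ is graded, the elements $q^d\Pi_u$ form a $\Z$-basis of $QH$.

Fix a degree and a number $b$. In this degree, the $q^d\Pi_u$ with $\beta(q^d\sigma_u)\ge b$ span a direct summand of $QH$. By \eqref{eq:Pi} this summand lies in $\mathcal F^b$, and the two have the same rank, so they are equal. Taking $b=\beta(w)$, we see that $\sigma_w$ is an integer combination of such elements. The first part of \eqref{eq:Pi} finishes the proof.
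\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:den}]
Each pair of positions is an inversion of exactly one of $w$ and $w_0w$. So $\ell_e(w)+\ell_e(w_0w)$ is the number of pairs in different $e$-blocks. The cuts at multiples of $p^e$ separate $p^e\sum_{j=1}^{k}\lfloor j/p^e\rfloor$ pairs. The remaining cuts separate $t_er_e(p^e-r_e)$ further pairs. By Legendre's formula and Proposition~\ref{prop:val},
\[
\nu_p(a_wa_{w_0w})\ge\nu_p(G_k)+\sum_{e\ge1}t_er_e(p^e-r_e)/p^e .
\]
The left side is an integer, and $p$ was arbitrary. So $G_kL_k$ divides $a_wa_{w_0w}$, and the result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Other Lie types}\label{sec:types}

We use three known facts. Below, $\mathfrak g^\vee$ is the split real Lie algebra dual to that of $\mathbf G$, and $\mu$ is a dominant element of the coroot lattice.
\begin{enumerate}
\item The $b_x$ are nonnegative, and $\xi_{xt_{-\mu}}=\xi_x\xi_{t_{-\mu}}$ (Peterson; see \cite{LS10}).
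\item The primitive real cohomology of the affine Grassmannian is the centralizer in $\mathfrak g^\vee$ of the principal nilpotent element $S=c_1(\mathcal O(1))$. This identification is compatible with the actions on the intersection cohomology of $X_{t_{-\mu}}$, which is the irreducible $\mathfrak g^\vee$-module of highest weight $\mu$ \cite{G,YZ}.
\item Complete $S$ to an $\mathfrak{sl}_2$-triple $(S,2\rho,F)$. Then $\mathfrak g^\vee$ is an orthogonal sum of irreducible $\mathfrak{sl}_2$-modules $V_i$ of dimensions $2e_i+1$. Their highest weight vectors $S_1=S,S_2,\dots$ span the centralizer of $S$ \cite{Ko}.
\end{enumerate}
Some conventions replace $\mu$ by $-w_0\mu$ in (2), which does not affect Theorem~\ref{thm:types}. Put $Y_i=e^{-\ad F}S_i$, and let $Y^{(m)}$ denote the component of $Y$ in the $m$-eigenspace of $\ad\rho$. The vectors $c_i=Y_i^{(0)}$ form an orthogonal basis of the Cartan subalgebra, with $c_1=2\rho$. We set $\hat c_i=c_i/|c_i|$.

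\begin{proof}[Proof of Theorem~\ref{thm:types}]
For a homology class $\xi$, put $\xi(u)=\int_\xi\exp(S+\sum u_iS_i)$. The exponent is primitive, so $\xi\mapsto\xi(u)$ is a ring homomorphism. We have $\xi_{s_0}(u)=1+u_1$, and $P_N(x)=b_x\,\xi_x(0)$.

By (2), $\xi_{t_{-\mu}}(u)$ is proportional to the matrix coefficient of $\exp(S+\sum u_iS_i)$ from the lowest weight vector to the highest. As in Lemma~\ref{lem:expand}, this group element equals $e^Fe^U\dot we^F$, where $U=\sum u_iY_i$ and $\dot w$ represents $w_0$. So $\xi_{t_{-\mu}}(u)/\xi_{t_{-\mu}}(0)$ is the diagonal coefficient of $e^U$ at the highest weight vector. It equals $e^{\langle\mu,\theta(u)\rangle}$, where $e^{\theta(u)}$ is the torus factor in the Gauss decomposition of $e^U$. Expanding,
\[
\theta(u)=U^{(0)}+\frac12\sum_{m\ge1}\big[U^{(m)},U^{(-m)}\big]+O(|u|^3).
\]
Invariance of the form gives $\langle\rho,[U^{(m)},U^{(-m)}]\rangle=m\langle U^{(m)},U^{(-m)}\rangle$. The remaining computation in Lemma~\ref{lem:expand} uses only the $\mathfrak{sl}_2$-module structure. So \eqref{eq:first} and \eqref{eq:second} hold, with $e_i$ in place of $r$.

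Finally, each $x=wt_{-v}$ can be written as $x_0t_{-\mu}$, with $\mu$ dominant and $x_0$ in a fixed finite set of minimal coset representatives. Then $v-\mu$ is bounded. Evaluating $\xi_{s_0}^N=\sum b_x\xi_x$ at $u$ and using (1) gives \eqref{eq:mgf}. The theorem follows from \eqref{eq:mgf} exactly as in Section~\ref{sec:rect}.
\end{proof}

\end{document}
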